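\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Existence of $\ell^1$-spreading models]{The existence of $\ell^1$-spreading models in a given mixed Tsirelson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
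Let $X=T[(\theta_n,\cF_n)_{n=1}^\infty]$ be a mixed Tsirelson space, where the indices of the regular families $\cF_n$ have the unattained supremum $\omega^{\omega^\xi}$. For $\xi>0$, Leung and Tang determined when every subsequence of the unit vector basis spans a space containing an $\ell^1$-$\cS_{\omega^\xi}$-spreading model. We study the same question for $X$ itself, or for one given subsequence, and for all $\xi\ge0$. We obtain a sufficient condition, strictly weaker than theirs, which is also necessary for a class of families that includes all families of finite index and all Schreier families, however these are defined at limit ordinals. For arbitrary regular families, we show that no Borel condition is necessary and sufficient, and that a large Bourgain $\ell^1$-index does not produce such a spreading model.
\end{abstract}
\maketitle

\section{Preliminaries}

The mixed Tsirelson spaces of Argyros and Deliyanni \cite{AD} often contain $\ell^1$-spreading models of a higher order than their defining families suggest. Kutzarova and Lin \cite{KL} discovered this in the Schlumprecht space \cite{S}, and Argyros, Deliyanni and Manoussakis \cite{ADM} found $\ell^1$-$\cS_\omega$-spreading models in certain spaces $T[(\theta_n,\cS_n)_{n=1}^\infty]$. Leung and Tang \cite{LT3} treated general regular families whose indices have the unattained supremum $\omega^{\omega^\xi}$, $\xi>0$. They proved that a condition $(\dagger)$ on the weights and the indices holds exactly when \emph{every} subsequence of the basis spans a space containing an $\ell^1$-$\cS_{\omega^\xi}$-spreading model. Their sequel \cite{LT4} concerns the presence of such spreading models in every block subspace. Both papers leave out the case $\xi=0$, to which the Schlumprecht space belongs. Also, when $(\dagger)$ fails, they decide whether the whole space contains such a spreading model only for special families, notably Schreier families defined by ``standard'' choices at limit ordinals.

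In this paper we give a criterion that applies to the whole space and to each individual subsequence (Theorem \ref{main}). It is sufficient for all regular families, and necessary for the families that we call of Schreier type. For $\xi=0$ it gives a complete numerical characterization (Theorem \ref{finite}). It also shows that $(\dagger)$ is not necessary for the whole space, even with Schreier families (Theorem \ref{nonstandard}). Finally, whenever $\xi>0$ and $(\dagger)$ fails, the problem for arbitrary regular families is complete analytic and is not decided by the Bourgain index (Theorem \ref{wild}).

Our notation follows \cite{LT3}. For an infinite $M\subseteq\N$, the finite and the infinite subsets of $M$ form the sets $[M]^{<\infty}$ and $[M]$, with the topology inherited from $2^\N$. A \emph{spread} of $\{n_1<\dots<n_r\}$ is a set $\{m_1<\dots<m_r\}$ with $m_i\ge n_i$ for all $i$. A nonempty family $\cF\subseteq[\N]^{<\infty}$ is \emph{regular} if it is compact and closed under subsets and spreads. Its \emph{index} $\iota(\cF)$ is the ordinal $\gamma$ for which the Cantor--Bendixson derivative $\cF^{(\gamma)}$ equals $\{\emptyset\}$. We write $E<F$ for $\max E<\min F$, and call $E_1<\dots<E_r$ \emph{$\cF$-admissible} if their minima form a member of $\cF$. The unions of $\cF$-admissible sequences of members of $\cG$ form the family $\cF[\cG]$. This operation is associative; its iterates are written $[\cG_1,\dots,\cG_s]$ and $[\cG]^s$. The family $(\cF,\cG)$ consists of the sets $F\cup G$ with $F\in\cF$, $G\in\cG$ and $F<G$.

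Let $\cA_k$ be the family of sets with at most $k$ elements. The Schreier families \cite{AA} are $\cS_0=\cA_1$, $\cS_1=\{F:|F|\le\min F\}$, $\cS_{\gamma+1}=\cS_1[\cS_\gamma]$ and, for a limit ordinal $\gamma$ with a chosen sequence $\gamma_j\uparrow\gamma$,
\[
\cS_\gamma=\{F:F\in\cS_{\gamma_j}\text{ for some }j\le\min F\}.
\]
We have $\iota(\cS_\gamma)=\omega^\gamma$ by \cite{AA}, while $\iota(\cF[\cG])\le\iota(\cG)\cdot\iota(\cF)$ and $\iota((\cF,\cG))=\iota(\cG)+\iota(\cF)$ by \cite[Proposition 10]{LT1}. Intersecting a regular family with $[M]^{<\infty}$ does not change its index. For finite $k$, a regular family of index at most $k$ lies in $\cA_k$, and one of index at least $k$ contains every member of $\cA_k$ with large enough minimum. If the $\cG_j$ are regular and $r_j\to\infty$, then the \emph{diagonal union}
\[
\{F:F\in\cG_j\text{ for some $j$ with }r_j\le\min F\}
\]
is regular and has index $\sup_j\iota(\cG_j)$. This is because only finitely many $j$ matter in a neighbourhood of a nonempty set. We shall use two known combinatorial results.

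\begin{theorem}\label{known}
Let $N\in[\N]$.
\begin{enumerate}
\item \emph{(Gasparis \cite[Theorem 1.1]{G})} If $\cF$ and $\cG$ are regular and $\iota(\cF)<\iota(\cG)$, then $\cF\cap[L]^{<\infty}\subseteq\cG$ for some $L\in[N]$.
\item \emph{(\cite[Proposition 3.6]{OTW})} For $\eta<\omega_1$ and $\delta>0$, some probability vector supported by a member of $\cS_{\eta+1}\cap[N]^{<\infty}$ gives mass at most $\delta$ to each member of $\cS_\eta$.
\end{enumerate}
\end{theorem}

Here a \emph{probability vector} is a nonnegative element of $c_{00}$ with sum $1$.

Fix regular families $\cF_n$ and a nonincreasing null sequence $(\theta_n)$ in $(0,1)$. The norm of $X=T[(\theta_n,\cF_n)_{n=1}^\infty]$ is determined on $c_{00}$ by $\|x\|=\max\{\|x\|_{c_0},\sup_vv(x)\}$, where $v$ runs over the seminorms
\[
v(x)=\theta_n\sum_l\|E_lx\|,\qquad n\in\N,\quad(E_l)\text{ $\cF_n$-admissible},
\]
and $Ex$ is the restriction of $x$ to $E$. We call such a $v$ a \emph{test}, or an \emph{$n$-test}. The unit vector basis $(e_k)$ is $1$-unconditional. For $M=\{m_1<m_2<\cdots\}$, let $X_M=[(e_k)_{k\in M}]$. This space is isometric to the mixed Tsirelson space given by the same weights and the families $\cF_n^M=\{F:\{m_k:k\in F\}\in\cF_n\}$, and $\iota(\cF_n^M)=\iota(\cF_n)$.

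Put $\alpha_n=\iota(\cF_n)$. We assume throughout that
\[
1<\alpha_n<\alpha:=\sup_m\alpha_m=\omega^{\omega^\xi}\quad\text{for all }n,\qquad0\le\xi<\omega_1.
\]
The other nontrivial cases are dealt with in \cite[Proposition 2]{LT3}. A regular family is \emph{small} if its index is less than $\alpha$. If $\cF$ and $\cG$ are small, so are $\cF\cup\cG$, $(\cF,\cG)$ and $\cF[\cG]$.

For a \emph{word} $h=(n_1,\dots,n_s)$, let $\theta_h=\theta_{n_1}\cdots\theta_{n_s}$, $\alpha_h=\alpha_{n_s}\cdots\alpha_{n_1}$ and $\cF_h=[\cF_{n_1},\dots,\cF_{n_s}]$. For the empty word these are $1$, $1$ and $\cS_0$. Then $\iota(\cF_h)\le\alpha_h$, and $\theta_h\sum_l\|E_lx\|\le\|x\|$ if $(E_l)$ is $\cF_h$-admissible. Write $\|x\|_{\cF}=\sup_{F\in\cF}\|Fx\|_{\ell^1}$. When the definition of $\|x\|$ is unfolded, the coordinates reached through a given word $h$ carry the coefficient $\theta_h$ and form a member of $\cF_h$. Hence, as in \cite[Lemma 6]{LT3},
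\begin{equation}\label{unfold}
\|x\|\le t\|x\|_{\ell^1}+\sum_{h:\,\theta_h>t}\|x\|_{\cF_h}\qquad(t>0),
\end{equation}
and the sum has finitely many terms. Other upper estimates will be proved by induction on the size of the support. In such proofs, a test in which one $E_l$ contains $\supp x$ can be ignored, since $\theta_n<1$.

The \emph{order} of a tree of nonempty finite sequences is the ordinal number of steps needed to exhaust it by removing maximal nodes. It is $\infty$ if the tree has an infinite branch. For a space $Y$ with a basis, $I_b(Y,C)$ is the supremum of the orders of the trees whose nodes are normalized block sequences satisfying $\|\sum b_ix_i\|\ge C^{-1}\sum|b_i|$. The block Bourgain index is $I_b(Y)=\sup_CI_b(Y,C)$. If $Y$ does not contain $\ell^1$, this supremum is not attained \cite[Lemma 5.7]{JO}. Thus
\begin{equation}\label{JO}
I_b(Y)>\alpha\iff I_b(Y,C)\ge\alpha\text{ for some }C.
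\end{equation}
The Bourgain indices of mixed Tsirelson spaces are studied in \cite{LT2}.

A normalized sequence $(x_i)$ is an \emph{$\ell^1$-$\cB$-spreading model} if, for some $c>0$,
\begin{equation}\label{lower}
\Big\|\sum_{i\in F}b_ix_i\Big\|\ge c\sum_{i\in F}|b_i|\qquad\text{for all $F\in\cB$ and all scalars $b_i$}.
\end{equation}
An infinite block sequence in the unit ball that satisfies \eqref{lower} will be called a \emph{$(\cB,c)$-sequence}.

\begin{lemma}\label{block}
If $X_M$ contains an $\ell^1$-$\cS_{\omega^\xi}$-spreading model, then there is $c>0$ such that $X_M$ contains a $(\cB,c)$-sequence for every small $\cB$. In particular, $I_b(X_M)>\alpha$.
\end{lemma}

\begin{proof}
Let the normalized sequence $(x_i)$ satisfy \eqref{lower} for $\cS_{\omega^\xi}$ with constant $2c$. Choose $L=\{l_1<l_2<\cdots\}$ such that $\cB[\cA_2]\cap[L]^{<\infty}\subseteq\cS_{\omega^\xi}$ and $(x_l)_{l\in L}$ converges coordinatewise. The vectors $(x_{l_{2i}}-x_{l_{2i-1}})/2$ are coordinatewise null and satisfy \eqref{lower} for $\cB$ with constant $2c$. So does each subsequence, and some subsequence is termwise within $c$ of a block sequence in the unit ball of $X_M$. This block sequence is a $(\cB,c)$-sequence. Normalizing it shows that $I_b(X_M,1/c)\ge\iota(\cB)$. Now apply \eqref{JO}.
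\end{proof}

\begin{lemma}\label{average}
For every small $\cK$ and $\delta>0$ there is a small $\cG$ with the following property. Whenever $k_1\le l_1<k_2\le l_2<\cdots$, there is a probability vector $(a_i)$ such that $\{k_i:a_i>0\}\in\cG$ and $\sum_{i:\,l_i\in F}a_i\le\delta$ for all $F\in\cK$.
\end{lemma}

\begin{proof}
If $\xi=0$, take $N>\iota(\cK)/\delta$ equal coefficients and $\cG=\cA_N$. Otherwise choose $\eta<\omega^\xi$ with $\iota(\cK)<\omega^\eta$. The two parts of Theorem \ref{known} give $(a_i)$ satisfying the required inequalities, with $\{l_i:a_i>0\}\in\cS_{\eta+1}$. After its first element is deleted, $\{k_i:a_i>0\}$ is a spread of a subset of this set. So we may take $\cG=(\cS_0,\cS_{\eta+1})$.
\end{proof}

\section{A criterion for higher order $\ell^1$-spreading models}

Let $\Gamma(\ep,m)=\max\{\alpha_h:\ep\theta_h>\theta_m\}$, with $\max\emptyset=1$, and consider the condition
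\begin{enumerate}
\item[$(\dagger)$] there is $\ep>0$ such that for each $\beta<\alpha$, some $m$ satisfies $\Gamma(\ep,m)\cdot\beta<\alpha_m$.
\end{enumerate}
For $\xi>0$ this is the condition of Leung and Tang. They state it in terms of the leading exponents of the Cantor normal forms. The two versions agree because leading exponents add when ordinals are multiplied.

\begin{theorem}\label{LT}
\emph{\cite[Theorems 4 and 12]{LT3}} Let $\xi>0$. If $(\dagger)$ holds, every $X_M$ contains an $\ell^1$-$\cS_{\omega^\xi}$-spreading model. If it fails, every $M\in[\N]$ has an infinite subset $N$ with $I_b(X_N)=\alpha$.
\end{theorem}

Condition $(\dagger)$ sees only the indices of the families. To deal with a single $X_M$ we have to look at their members. Call a finite set \emph{$(\ep,m)$-diffuse} if it is the support of a probability vector $\mu$ with $\ep\|\mu\|\le\theta_m$. If the families $\cF_n$, $n\ge m$, are dropped from the definition of the norm, then $\|\mu\|$ decreases by at most $\theta_m$. So, up to the value of $\ep$, this notion depends only on $\theta_1,\dots,\theta_m$ and $\cF_1,\dots,\cF_{m-1}$. Our condition is
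\begin{enumerate}
\item[$(\ddagger)_M$] there is $\ep>0$ such that for each $\beta<\alpha$ there are $m\in\N$, a regular family $\cB$ with $\iota(\cB)>\beta$, and $(\ep,m)$-diffuse subsets $A_1<A_2<\cdots$ of $M$ with $\bigcup_{i\in F}A_i\in\cF_m$ for all $F\in\cB$.
\end{enumerate}

A \emph{tower} is a sequence $(\cT_\gamma)_{\gamma\le\tau}$, $\tau<\omega_1$, built as follows:
\begin{itemize}
\item $\cT_0=\cS_0$;
\item $\cT_{\gamma+1}=\cM_\gamma[\cT_\gamma]$, where $\cM_\gamma$ is regular and $2\le\iota(\cM_\gamma)\le\omega$;
\item if $\gamma$ is a limit, $\cT_\gamma=\{F:F\in\cT_{\gamma_j}\text{ for some }j\le\min F\}$ for some sequence $\gamma_j\uparrow\gamma$.
\end{itemize}
A family is \emph{of Schreier type} if it occurs in some tower. This class contains every regular family with $2\le\iota(\cF)\le\omega$, and every Schreier family, whatever the choices at limit ordinals. It is closed under the operation $\cF[\cG]$. Different families may come from different towers.

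\begin{theorem}\label{main}
Let $0\le\xi<\omega_1$ and $M\in[\N]$.
\begin{enumerate}
\item If $(\ddagger)_M$ holds, then $X_M$ contains an $\ell^1$-$\cS_{\omega^\xi}$-spreading model.
\item Suppose that every $\cF_n$ is of Schreier type, which is automatic if $\xi=0$. Then $X_M$ contains an $\ell^1$-$\cS_{\omega^\xi}$-spreading model if and only if $(\ddagger)_M$ holds. If $\xi>0$, both statements are equivalent to $I_b(X_M)>\alpha$.
\end{enumerate}
\end{theorem}

Part (1) contains the first half of Theorem \ref{LT}, because of the next proposition.

\begin{proposition}\label{implies}
If $\xi>0$, then $(\dagger)$ implies $(\ddagger)_M$ for every $M$.
\end{proposition}

\begin{proof}
Let $\ep$ be given by $(\dagger)$ and let $\cB$ be small. Choose $m$ with $\Gamma(\ep,m)\cdot\omega^2\cdot\iota(\cB)<\alpha_m$, and write $\Gamma(\ep,m)\cdot\omega=\omega^\eta$. By Theorem \ref{known}(1) there is $L\in[M]$ such that $\cB[\cS_{\eta+1}]\cap[L]^{<\infty}\subseteq\cF_m$, and $\cF_h\cap[L]^{<\infty}\subseteq\cS_\eta$ whenever $\ep\theta_h>\theta_m$. By Theorem \ref{known}(2) and \eqref{unfold} with $t=\theta_m/\ep$, the family $\cS_{\eta+1}\cap[L]^{<\infty}$ contains $(\ep/2,m)$-diffuse sets $A_1<A_2<\cdots$. These are as required.
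\end{proof}

For the rest of the paper, set
\[
\ep_0=\frac{1-\theta_1}2,\qquad\kappa=\theta_1+\ep_0\in(\tfrac12,1).
\]
We first show how spreading models of low order can be joined into one of order $\omega^\xi$. The idea of interlacing layers is due to Kutzarova and Lin \cite{KL}, and was developed in \cite{ADKM,LT3}. Here the layers are averages of arbitrary block vectors. Their sum is estimated by applying a single test, and $(\dagger)$ is not used.

\begin{proposition}\label{glue}
Let $c>0$. Suppose that for every small $\cB$, the space $X_M$ contains a $(\cB,c)$-sequence $(u_i)$ with $\sup_i\|u_i\|_{\ell^1}<\infty$. Then $X_M$ contains an $\ell^1$-$\cS_{\omega^\xi}$-spreading model.
\end{proposition}

\begin{proof}
There are small families $\cB_j$ such that each $F\in\cS_{\omega^\xi}$ belongs to $\cB_j$ for some $j\le\min F$. Indeed, take $\cB_j=\cA_j$ if $\xi=0$, and the Schreier families that define $\cS_{\omega^\xi}$ if $\xi>0$.

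Let $q_0=1$. Given $q_{j-1}$, let $\cG_j$ be the family provided by Lemma \ref{average} for $\cK=\cF_1\cup\dots\cup\cF_{q_{j-1}}$ and $\delta=\ep_0$. Choose an $\ell^1$-bounded $([\cB_j,\cG_1,\dots,\cG_j],c)$-sequence $(u^j_k)_k$ in $X_M$. Then choose $q_j>q_{j-1}$ so that
\begin{equation}\label{high}
\theta_{q_j}\sup_k\|u^j_k\|_{\ell^1}\le2^{-j}.
\end{equation}
Call $k$ the \emph{label} of $u_k^j$, and note that $k\le\min\supp u^j_k$.

Fix $d\in\N$. We define sets $Z(j,d)$ by downward induction on $j$, so that they contain vectors built from terms with arbitrarily large labels. Let $Z(d+1,d)=\{0\}$. For $j\le d$, consider any sequence $w_i=u^j_{k_i}+z_i$ such that $z_i\in Z(j+1,d)$, all labels used in $z_i$ exceed $\max\supp u^j_{k_i}$, and
\[
k_{i+1}>l_i:=\max\supp w_i.
\]
Then $(w_i)$ is a block sequence, and the labels used in $w_i$ lie in $[k_i,l_i]$. Let $Z(j,d)$ consist of all vectors $\sum a_iw_i$, where $(a_i)$ is a probability vector such that $\{k_i:a_i>0\}\in\cG_j$ and
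\begin{equation}\label{thin}
\sum_{i:\,l_i\in F}a_i\le\ep_0\qquad(F\in\cF_n,\ n\le q_{j-1}).
\end{equation}
By induction, each $x\in Z(j,d)$ is a sum of disjointly supported layers $x^j,\dots,x^d$ with two properties. The layer $x^t$ is a convex combination of vectors $u^t_k$ whose labels form a member of $[\cG_j,\dots,\cG_t]$. The tail $x^t+\dots+x^d$ is a convex combination of elements of $Z(t,d)$.

We claim that $\|x\|\le D:=3/(1-\kappa)$ for all $x\in Z(j,d)$. Assume that this holds for all larger values of $j$. First let $j\le s\le d$, let $y=\sum a_iw_i\in Z(s,d)$, and let $v$ be an $n$-test with $n\le q_{s-1}$, given by sets $E_1<\dots<E_r$. We have $\|w_i\|\le1+D$. Let $J$ be the set of $i$ such that $[\min\supp w_i,l_i]$ contains one of $\min E_1,\dots,\min E_r$. Then $\{l_i:i\in J\}\in\cF_n$, so $\sum_{i\in J}a_i\le\ep_0$ by \eqref{thin}. If $i\notin J$, at most one of $E_1,\dots,E_r$ meets $\supp w_i$, so $v(w_i)\le\theta_1\|w_i\|$. Therefore
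\begin{equation}\label{tail}
v(y)\le(\ep_0+\theta_1)(1+D)=\kappa(1+D).
\end{equation}
Now let $x\in Z(j,d)$ and let $v$ be any $n$-test. Let $s$ be the least integer in $[j,d]$ with $n\le q_{s-1}$, or $s=d+1$ if there is none. For $j\le t\le s-2$ we have $n>q_t$, so $v(x^t)\le2^{-t}$ by \eqref{high}. The layer $x^{s-1}$, if present, has norm at most $1$. The sum of the remaining layers is estimated by \eqref{tail}. Hence
\[
v(x)\le1+1+\kappa(1+D)\le D.
\]
Since $\|x\|_{c_0}\le1$, the claim follows.

Choose $x_d\in Z(1,d)$, $d\in\N$, so that all labels used in $x_{d+1}$ exceed $\max\supp x_d$. Let $F\in\cS_{\omega^\xi}$, and take $j\le\min F$ with $F\in\cB_j$. The labels of the layers $x_d^j$, $d\in F$, together form a member of $[\cB_j,\cG_1,\dots,\cG_j]$. By unconditionality,
\[
\Big\|\sum_{d\in F}b_dx_d\Big\|\ge\Big\|\sum_{d\in F}b_dx_d^j\Big\|\ge c\sum_{d\in F}|b_d|.
\]
As $\|x_d\|\le D$, the sequence $(x_d/\|x_d\|)$ is the desired spreading model.
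\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\cB$ be small. Apply $(\ddagger)_M$ with $\beta=\iota(\cB)$. By Theorem \ref{known}(1) we may pass to a subsequence of $(A_i)$ so that $\bigcup_{i\in F}A_i\in\cF_m$ for all $F$ in the given family $\cB$. Let $\mu_i$ be a probability vector with support $A_i$ and $\ep\|\mu_i\|\le\theta_m$. Then $u_i=\ep\mu_i/\theta_m$ is a $(\cB,\ep)$-sequence, and $\|u_i\|_{\ell^1}=\ep/\theta_m$ for all $i$. Proposition \ref{glue} applies.
\end{proof}

We turn to the converse. Its first two steps are valid for all regular families.

\begin{lemma}\label{extract}
Let $(x_i)$ be a block sequence in the unit ball. Let $v$ be an $n$-test whose sets $(E_l)$ are $\cG$-admissible, where $\cG$ is regular, and let $J=\{i:v(x_i)>\kappa\}$. Then there are $(\ep_0,n)$-diffuse sets $A_i\subseteq\supp x_i$, $i\in J$, whose union belongs to $\cG$. Moreover, $\max\supp x_i\ge\|x_i\|_{\ell^1}>\kappa/\theta_n$ for $i\in J$.
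\end{lemma}

\begin{proof}
We use the familiar inequality
\begin{equation}\label{collapse}
\Big\|\sum_l\|z_l\|e_{\min\supp z_l}\Big\|\le\Big\|\sum_lz_l\Big\|
\end{equation}
for finite block sequences $(z_l)$. It follows by induction on the number of terms. Indeed, the sets of a test for the left side may be taken to consist of points $\min\supp z_l$, and replacing each such point by $\supp z_l$ does not change their minima.

For $i\in J$, list the nonzero vectors $E_lx_i$ and discard the first, which contributes at most $\theta_1$ to $v(x_i)$. Let $y_i$ be the vector on the left of \eqref{collapse} formed from the others. Then $\|y_i\|\le1$ and $\theta_n\|y_i\|_{\ell^1}>\ep_0$. So $A_i=\supp y_i$ is $(\ep_0,n)$-diffuse. If a set $E_l$ meets several of the supports, it is discarded for all of them except possibly the first. Hence $\bigcup_{i\in J}A_i$ is a spread of a subset of $\{\min E_l\}_l$. The last assertion holds because $\|x_i\|_{c_0}\le1$ and $v(x_i)\le\theta_n\|x_i\|_{\ell^1}$.
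\end{proof}

Say that a block sequence $(x_i)$ in the unit ball is \emph{$\cK$-controlled} if
\[
\{\max\supp x_i:v(x_i)>\kappa\}\in\cK\quad\text{for every test }v.
\]
The next proof is a blocking argument in the manner of James. The treatment of trees follows \cite[Lemmas 2 and 3]{LT4}.

\begin{lemma}\label{control}
Let $\cK$ be small.
\begin{enumerate}
\item If every infinite block sequence in the unit ball of $X_M$ has a $\cK$-controlled infinite subsequence, then $X_M$ contains no $\ell^1$-$\cS_{\omega^\xi}$-spreading model.
\item If every finite block sequence in the unit ball of $X_M$ is $\cK$-controlled, then $I_b(X_M)\le\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\cS_0\subseteq\cK$. Let $\delta=(1-\kappa)/2$ and $\rho=\kappa+\delta<1$, and take $\cG$ from Lemma \ref{average}. Call a convex combination $\sum a_iy_i$ of a block sequence \emph{thin} if $\sum\{a_i:\max\supp y_i\in F\}\le\delta$ for all $F\in\cK$. A thin combination of a $\cK$-controlled sequence has norm at most $\rho$. Indeed, each test gives at most $\kappa+\delta$, and each coefficient is at most $\delta$.

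The \emph{$0$-averages} of a block sequence $(x_i)$ are its terms. Its \emph{$(t+1)$-averages} are the thin combinations of successive $t$-averages. The \emph{index set} of an average is the set of $i$ such that $x_i$ occurs in it. From any infinite block sequence of $t$-averages with index sets in $[\cG]^t$ (where $[\cG]^0=\cS_0$), we can form an infinite block sequence of $(t+1)$-averages with index sets in $[\cG]^{t+1}$. To see this, apply Lemma \ref{average} to the tails of a sparse subsequence, with $k_i$ the minimum of the index set and $l_i$ the maximum of the support of its $i$th term. Fix $c>0$, and choose $s$ with $\rho^s<c$.

(1) Carry out this construction, starting from a block sequence in the unit ball of $X_M$. At stage $t$, first pass to a subsequence that is $\cK$-controlled after division by $\rho^t$. We obtain an $s$-average of norm at most $\rho^s$ with index set in $[\cG]^s$. So $X_M$ contains no $([\cG]^s,c)$-sequence. Since $c$ is arbitrary, Lemma \ref{block} gives the conclusion.

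(2) Suppose that one of the trees defining $I_b(X_M,1/c)$ has order greater than $\iota([\cG]^s)$. Let $\cH$ consist of the spreads of subsets of the sets $\{\max\supp x_i\}_i$, where $(x_i)$ is a node. By \cite[Lemma 2]{LT4}, either $\cH$ is not compact, or it is regular and its index is at least the order of the tree. In the first case $\cH\supseteq[L]^{<\infty}$ for some infinite $L$. So in both cases there is $L\in[\N]$ with $[\cG]^s\cap[L]^{<\infty}\subseteq\cH$.

Take an $s$-average $\sum_{k\in F}b_ke_k$ of $(e_k)_{k\in L}$ with $F\in[\cG]^s$. Since $F\in\cH$, some node has a subsequence $(y_k)_{k\in F}$ with $\max\supp y_k\le k$. As $\cK$ is regular, replacing $e_k$ by $y_k$ preserves thinness at every stage. The hypothesis now gives $\|\sum b_ky_k\|\le\rho^s<c$, a contradiction. Thus $I_b(X_M,1/c)<\alpha$ for every $c$.
\end{proof}

Let $\cF$ be regular and let $\cD$ be a collection of nonempty finite sets. Denote by $\cF\langle\cD\rangle$ the family of all spreads of sets $\{\max A_1,\dots,\max A_r\}$, where $r\ge0$, the sets $A_1<\dots<A_r$ belong to $\cD$, and $\bigcup A_i\in\cF$. It is a regular subfamily of $\cF$. A large index of $\cF\langle\cD\rangle$ provides only a tree of such sequences $(A_i)$. For families of Schreier type we can replace this tree by a single sequence.

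Given a tower $(\cT_\gamma)_{\gamma\le\tau}$ and $\eta\le\tau$, define $\cB^\eta_\gamma$ for $\eta\le\gamma\le\tau$ by restarting the construction at $\eta$. That is, $\cB^\eta_\eta=\cS_0$, $\cB^\eta_{\gamma+1}=\cM_\gamma[\cB^\eta_\gamma]$ and, for a limit $\gamma>\eta$,
\[
\cB^\eta_\gamma=\{F:F\in\cB^\eta_{\gamma_j}\text{ for some $j\le\min F$ with }\gamma_j\ge\eta\}.
\]
Induction on $\gamma$ gives
\begin{equation}\label{factor}
\cB^\eta_\gamma[\cT_\eta]\subseteq\cT_\gamma.
\end{equation}
The ordinals $b_\gamma=\iota(\cB^\eta_\gamma)$ satisfy
\begin{equation}\label{b}
b_\eta=1,\qquad b_{\gamma+1}=b_\gamma\cdot\iota(\cM_\gamma),\qquad b_\gamma=\sup_jb_{\gamma_j}\text{ at limits}.
\end{equation}
For the lower bound in the middle formula, let $r\le\iota(\cM_\gamma)$ be finite. Then $\cB^\eta_{\gamma+1}$ contains all unions of $r$ successive members of $\cB^\eta_\gamma$ with large enough minimum, so $b_{\gamma+1}\ge b_\gamma\cdot r$. In particular, $(b_\gamma)$ is strictly increasing.

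\begin{lemma}\label{tower}
Let $\cF$ be of Schreier type and suppose that $\iota(\cF\langle\cD\rangle)\ge\omega$. Then there are sets $A_1<A_2<\cdots$ in $\cD$ and a regular family $\cB$ such that $\bigcup_{i\in F}A_i\in\cF$ for all $F\in\cB$, and
\[
\iota(\cF\langle\cD\rangle)<\omega\cdot\iota(\cB)+\omega.
\]
\end{lemma}

\begin{proof}
Write $\cF=\cT_\tau$ and $t_\gamma=\iota(\cT_\gamma\langle\cD\rangle)$. We first check that
\begin{equation}\label{t}
t_{\gamma+1}\le(t_\gamma+1)\cdot\iota(\cM_\gamma),\qquad t_\gamma\le\sup_jt_{\gamma_j}\text{ at limits}.
\end{equation}
The second inequality holds since $\cT_\gamma\langle\cD\rangle$ lies in a diagonal union of the families $\cT_{\gamma_j}\langle\cD\rangle$. For the first, let $A_1<\dots<A_r$ in $\cD$ have union $\bigcup_lF_l$, where $(F_l)$ is an $\cM_\gamma$-admissible sequence in $\cT_\gamma$. Among the sets $A_i$ whose maximum lies in a given $F_l$, all but possibly the first are contained in $F_l$. Hence $\cT_{\gamma+1}\langle\cD\rangle\subseteq\cM_\gamma[(\cS_0,\cT_\gamma\langle\cD\rangle)]$, which gives the inequality.

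If the members of $\cT_\gamma\cap\cD$ have bounded minima, then $t_\gamma$ is finite. So there is a least $\eta\le\tau$ such that $\cT_\eta\cap\cD$ contains a sequence $A_1<A_2<\cdots$. Take $\cB=\cB^\eta_\tau$. The assertion about unions follows from \eqref{factor}. It remains to show by induction that $t_\gamma<\omega b_\gamma+\omega$ for $\eta\le\gamma\le\tau$.

We have $t_0\le1$, and $t_\gamma$ is finite for $\gamma<\eta$. So \eqref{t} gives $t_\eta\le\omega$. If $t_\gamma+1\le\omega b_\gamma+k$ with $k$ finite, then
\[
t_{\gamma+1}\le(\omega b_\gamma+k)\cdot\iota(\cM_\gamma)\le\omega b_{\gamma+1}+k.
\]
Let $\gamma>\eta$ be a limit. If $\gamma_j<\eta$, then $t_{\gamma_j}$ is finite. Otherwise $t_{\gamma_j}<\omega(b_{\gamma_j}+1)\le\omega b_\gamma$. Hence $t_\gamma\le\omega b_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The case $\xi=0$ is contained in Theorem \ref{finite} below. Let $\xi>0$. By part (1) and Lemma \ref{block}, it suffices to show that $I_b(X_M)\le\alpha$ if $(\ddagger)_M$ fails. In that case there is $\beta<\alpha$ for which the requirement in $(\ddagger)_M$ cannot be met with $\ep=\ep_0$. Let $\cD_n$ be the collection of $(\ep_0,n)$-diffuse subsets of $M$. By Lemma \ref{tower},
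\[
\sup_n\iota(\cF_n\langle\cD_n\rangle)\le\omega\beta+\omega<\alpha.
\]
So the diagonal union $\cK$ of the families $\cF_n\langle\cD_n\rangle$, with $r_n=\kappa/\theta_n$, is small. By Lemma \ref{extract}, every block sequence in the unit ball of $X_M$ is $\cK$-controlled. Lemma \ref{control}(2) completes the proof.
\end{proof}

\section{Mixed Tsirelson spaces constructed with families of finite index or Schreier families}

When $\xi=0$, the criterion can be expressed by the numbers $\theta_n$ and $\alpha_n$ alone.

\begin{theorem}\label{finite}
If $\xi=0$, the following are equivalent.
\begin{enumerate}
\item Condition $(\dagger)$ holds, and $\theta_n\alpha_n>1$ for some $n$.
\item Condition $(\ddagger)_M$ holds for every $M\in[\N]$.
\item Every $X_M$ contains an $\ell^1$-$\cS_1$-spreading model.
\item $X$ contains an $\ell^1$-$\cS_1$-spreading model.
\end{enumerate}
\end{theorem}

\begin{proof}
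(1)$\Rightarrow$(2). For $t\ge0$ let $\psi(t)=\sup_h\theta_h\min\{t,\alpha_h\}$, and let $\varphi$ be the least concave majorant of $\psi$. Since $\psi(t)\le\psi(t_0)(1+t/t_0)$ for all $t_0>0$, we have $\varphi\le2\psi$ on $(0,\infty)$. Being concave and nonnegative, $\varphi$ is nondecreasing. Appending $n$ to a word shows that $\theta_n\alpha_n\psi(t)\le\psi(\alpha_nt)$, and this inequality passes to $\varphi$. So if $t_1+\dots+t_{\alpha_n}\le t$, then
\[
\theta_n\sum_l\varphi(t_l)\le\theta_n\alpha_n\varphi(t/\alpha_n)\le\varphi(t).
\]
As $\varphi(1)\ge1$, induction on $|A|$ gives $\|\sum_{k\in A}e_k\|\le\varphi(|A|)\le2\psi(|A|)$.

Fix $p$ with $\theta_p\alpha_p>1$, and let $\ep$ be given by $(\dagger)$. For $k\in\N$, choose $m$ such that $N=\Gamma(\ep,m)$ satisfies $Nk<\alpha_m$. We claim that $\psi(N)/N\le\theta_m/(\ep\theta_p)$. Only words with $\ep\theta_h>\theta_m$ need to be considered. Extend such a word by as many copies of $p$ as possible while keeping this inequality, and call the result $g$. Then $\alpha_g\le N$ and $\ep\theta_g\theta_p\le\theta_m$. Hence $\theta_h\alpha_h\le\theta_g\alpha_g\le N\theta_m/(\ep\theta_p)$, which proves the claim. So every set with $N$ elements is $(\ep\theta_p/2,m)$-diffuse. Successive $N$-element subsets of $M$ that start far enough out now satisfy the requirement in $(\ddagger)_M$ with $\cB=\cA_k$.

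(2)$\Rightarrow$(3) is Theorem \ref{main}(1), and (3)$\Rightarrow$(4) is trivial.

(4)$\Rightarrow$(1). If $\theta_n\alpha_n\le1$ for all $n$, the norm is the norm of $c_0$, and (4) fails by Lemma \ref{block}. Suppose that $(\dagger)$ fails. Then there is $k$ with $\alpha_m\le k\Gamma(\ep_0,m)$ for all $m$. We claim that for each $m$ there is $r_m$ such that no member of $\cF_m$ contains more than $k$ successive $(\ep_0,m)$-diffuse subsets of $[r_m,\infty)$. This is clear if no word satisfies $\ep_0\theta_h>\theta_m$, for then $\alpha_m\le k$. Otherwise take such a word with $\alpha_h=\Gamma(\ep_0,m)$. Choose $r_m$ so that $\cF_h$ contains all subsets of $[r_m,\infty)$ with at most $\alpha_h$ elements. A probability vector on such a set has norm at least $\theta_h>\theta_m/\ep_0$. So $(\ep_0,m)$-diffuse subsets of $[r_m,\infty)$ have more than $\alpha_m/k$ elements, and the claim follows.

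Every block sequence in the unit ball has a subsequence $(x_i)$ such that $\min\supp x_{i+1}\ge r_m$ for each of the finitely many $m$ with $\theta_m\|x_i\|_{\ell^1}>\kappa$. Let $v$ be an $m$-test. All terms after the first one with $v(x_i)>\kappa$ are supported in $[r_m,\infty)$. By Lemma \ref{extract} and the claim, at most $k+1$ terms satisfy $v(x_i)>\kappa$. Thus the subsequence is $\cA_{k+1}$-controlled, and (4) fails by Lemma \ref{control}(1).
\end{proof}

\begin{corollary}
Suppose that $\theta_{mn}\ge\theta_m\theta_n$ for all $m,n\ge2$. Then $T[(\theta_n,\cA_n)_{n=2}^\infty]$ contains an $\ell^1$-$\cS_1$-spreading model if and only if
\[
\sup_nn\theta_n>1\qquad\text{and}\qquad\inf_k\sup_n\frac{\theta_{kn}}{\theta_n}>0.
\]
\end{corollary}

\begin{proof}
Here $\Gamma(\ep,m)$ is the largest $n\ge2$ with $\ep\theta_n>\theta_m$, or $1$ if there is none. If $\theta_{kn}\ge\ep\theta_n$, then $k\Gamma(\ep,kn)<kn$. Conversely, if $2k\Gamma(\ep,m)<m$, then $n=\Gamma(\ep,m)+1$ satisfies $\theta_{kn}\ge\theta_m\ge\ep\theta_n$. So the second condition is equivalent to $(\dagger)$.
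\end{proof}

The case $\theta_n=1/\log_2(n+1)$ is the theorem of Kutzarova and Lin \cite{KL}.

For Schreier families defined by the standard choices, the failure of $(\dagger)$ excludes $\ell^1$-$\cS_{\omega^\xi}$-spreading models from all of $X$ \cite[Theorem 15]{LT3}. That restriction on the choices cannot be removed.

\begin{theorem}\label{nonstandard}
The sequences defining the Schreier families can be chosen so that $T[(2^{-n^2},\cS_{\omega\cdot n^2})_{n=1}^\infty]$ fails $(\dagger)$ but contains an $\ell^1$-$\cS_{\omega^2}$-spreading model.
\end{theorem}

\begin{proof}
Here $\xi=2$. Given $\ep$, take $d\in\N$ with $2^{-d}<\ep$. If $m^2>d$, the word $h$ consisting of $m^2-d$ ones satisfies $\ep\theta_h>\theta_m$. It follows that $\Gamma(\ep,m)\cdot\omega^{\omega d}\ge\alpha_m$ for all $m$. So $(\dagger)$ fails, whatever the choices.

By induction on $l\ge0$ we assign to the ordinal $\omega(l+1)$ a strictly increasing sequence $(\omega l+g_l(j))_j$. All other choices are arbitrary, and so is $g_l$ unless $l=(m-1)^2$ for some $m\ge2$. In that case the families $\cF_n$, $n<m$, are already determined. Hence so are all $\cF_h$ with $\theta_h>\theta_m$. By Lemma \ref{average} there are successive probability vectors $\mu_j$ with
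\[
\min\supp\mu_j>j,\qquad\sum_{h:\,\theta_h>\theta_m}\|\mu_j\|_{\cF_h}\le\theta_m.
\]
By \eqref{unfold}, $A_j=\supp\mu_j$ is $(1/2,m)$-diffuse, regardless of the later choices. Take $g_l(j)\ge|A_j|$. A set with at most $N$ elements and minimum at least $2$ belongs to $\cS_{\gamma+N}$ for every $\gamma$, as one sees by adding its points one at a time. So $A_j\in\cS_{\omega l+g_l(j)}$, and therefore $A_j\in\cS_\eta$, where $\eta=\omega(l+1)$.

Now $\omega m^2=\eta+\omega(2m-2)$. Apply \eqref{factor} and \eqref{b} to the tower of Schreier families. We obtain a family $\cB$ of index $\omega^{\omega(2m-2)}$ with $\cB[\cS_\eta]\subseteq\cF_m$. As $m\ge2$ is arbitrary, $(\ddagger)_\N$ holds, and Theorem \ref{main}(1) applies.
\end{proof}

\section{Mixed Tsirelson spaces constructed with arbitrary regular families}

In this section we show that Theorem \ref{main}(2) needs a hypothesis on the families, and that there is no simple criterion in general. Recall that a subset of a Polish space is \emph{complete analytic} if it is analytic and every analytic subset of $\N^\N$ is a continuous preimage of it. Such a set is not Borel. The trees on $\N$ that have an infinite branch form a complete analytic set \cite[Theorem 27.1]{Ke}. Tsirelson type spaces have been used in other complexity computations by Kurka \cite{Ku}. Outside the class of mixed Tsirelson spaces, it is known that a large $\ell^1$-index need not produce $\ell^1$-spreading models; see \cite{AMP}.

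\begin{theorem}\label{wild}
Let $\xi>0$, and suppose that $(\theta_n)$ and $(\alpha_n)$ fail $(\dagger)$. Then there are regular families $\cF_n$ with $\iota(\cF_n)=\alpha_n$ such that $X=T[(\theta_n,\cF_n)_{n=1}^\infty]$ has the following properties.
\begin{enumerate}
\item $X$ contains an $\ell^1$-$\cS_{\omega^\xi}$-spreading model.
\item For some $M$, $I_b(X_M)>\alpha$ but $X_M$ contains no $\ell^1$-$\cS_{\omega^\xi}$-spreading model.
\item The set of $M\in[\N]$ such that $X_M$ contains an $\ell^1$-$\cS_{\omega^\xi}$-spreading model is complete analytic.
\end{enumerate}
\end{theorem}

By Theorem \ref{LT}, there is a space $X^0=T[(\theta_n,\cF^0_n)_{n=1}^\infty]$ with $\iota(\cF_n^0)=\alpha_n$ and $I_b(X^0)=\alpha$. Denote its norm by $\|\cdot\|_0$, and let $\cD^0_n$ be the collection of sets that are $(\ep_0,n)$-diffuse for this norm. We shall obtain $X$ by enlarging some of the families $\cF^0_n$.

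\begin{lemma}\label{base}
The diagonal union $\cK^0$ of the families $\cF^0_n\langle\cD^0_n\rangle$, with $r_n=\kappa/\theta_n$, is small.
\end{lemma}

\begin{proof}
Fix $n$. Let $R$ be the tree of sequences $A_1<\dots<A_r$ in $\cD_n^0$ whose union is in $\cF^0_n$. For each $A\in\cD^0_n$, fix a probability vector $\mu_A$ with support $A$ and $\ep_0\|\mu_A\|_0\le\theta_n$. Replacing $A$ by $\mu_A/\|\mu_A\|_0$ shows that the order of $R$ is at most $I_b(X^0,1/\ep_0)$. This ordinal is less than $\alpha$ by \eqref{JO}.

It suffices to show that $\iota(\cF^0_n\langle\cD^0_n\rangle)$ is at most the order of $R$. We prove by induction on $\gamma$ that if a nonempty set $\{k_1<\dots<k_r\}$ lies in $(\cF^0_n\langle\cD^0_n\rangle)^{(\gamma)}$, then some node $(A_1,\dots,A_r)$ with $\max A_i\le k_i$ survives $\gamma$ removals of maximal nodes. For $\gamma=0$ this is the definition. For $\gamma+1$, apply the hypothesis to a proper end extension of the set that lies in the $\gamma$th derivative. At a limit ordinal, use the fact that only finitely many nodes satisfy $\max A_i\le k_i$ for all $i$.
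\end{proof}

Fix $n_0$ with $\alpha_{n_0}\ge\omega$, and choose $p_1<p_2<\cdots$ such that
\[
\theta_{p_j}\le\theta_j\theta_{n_0}/4,\qquad\alpha_{p_j}>\omega\cdot\alpha_j\cdot\omega.
\]
Let $\cU_{j,N}$ be the regular family of unions of $N$ arbitrary members of $\cF^0_j$. It is a continuous image of the $N$th Cartesian power of $\cF^0_j$. So its index is at most the natural sum of $N$ copies of $\alpha_j$, which is less than $\alpha_j\cdot\omega$. By Theorem \ref{known}(1) and a diagonal argument, there is $L\in[\N]$ such that, for all $j$ and $N$,
\begin{equation}\label{U}
F\in\cU_{j,N}\cap[L]^{<\infty}\text{ and $\min F$ large enough}\ \Longrightarrow\ F\in\cF^0_{p_j}.
\end{equation}

Enumerate the pairs $(j,s)$, where $j\in\N$ and $s$ is a finite (possibly empty) sequence in $\N$, so that $(j,s)$ precedes $(j,s')$ whenever $s'$ properly extends $s$. In this order, choose successive finite intervals $I(j,s)$ with the following properties.
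\begin{enumerate}
\item[(a)] $\min I(j,s)$ belongs to $L$ and is at least as large as every entry of $s$.
\item[(b)] If $I'$ is the interval chosen next after $I$, then every subset of $[\min I',\infty)$ with at most $\max I$ elements belongs to $\cF^0_{n_0}$.
\item[(c)] $I(j,s)$ contains the support of a probability vector $\mu_{j,s}$ with $\|\mu_{j,s}\|_0\le\theta_{p_j}$.
\end{enumerate}
Property (b) can be arranged since $\alpha_{n_0}\ge\omega$, and (c) by Lemma \ref{average} and \eqref{unfold}. Let $\Omega$ be the union of all these intervals.

A \emph{$j$-chain} is a finite set $C$ of sequences, totally ordered by extension, such that $\{\min I(j,s):s\in C\}\in\cF^0_j$. Put $W_j(C)=\bigcup_{s\in C}I(j,s)$, and let $\cH_j$ consist of all spreads of subsets of the sets $W_j(C)$. The spreads of subsets of single intervals lie in a diagonal union $\cG$ of families of finite index, and $\cH_j\subseteq\cF^0_j[\cG]$. So $\cH_j$ is regular and $\iota(\cH_j)\le\omega\cdot\alpha_j<\alpha_{p_j}$. Define
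\[
\cF_{p_j}=\cF^0_{p_j}\cup\cH_j,\qquad\cF_n=\cF_n^0\quad\text{for all other }n.
\]
Then $\iota(\cF_n)=\alpha_n$ for all $n$. Let $X$ be the resulting space. Its norm satisfies $\|\cdot\|\ge\|\cdot\|_0$.

\begin{lemma}\label{gap}
\begin{enumerate}
\item Let $v$ be a $p_j$-test given by an $\cH_j$-admissible sequence. Then there is a $j$-chain $C$ such that, for all $x\in c_{00}$ supported in $\Omega$,
\[
v(x)\le\sum_{s\in C}\|I(j,s)x\|+\tfrac14\|x\|.
\]
\item $\|\mu_{j,s}\|\le2\theta_{p_j}$ for all $j$ and $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a $j$-chain, let $W=W_j(C)$, and let $A\subseteq\Omega\setminus W$ be a spread of a subset of $W$. Then $|A\cap[1,k]|\le|W\cap[1,k]|$ for all $k$. So $A$ has no point before $W$. For $s\in C$, the part of $A$ that lies after $I(j,s)$ and before any later interval of $W$ has at most $\max I(j,s)$ points. By (b), this part belongs to $\cF^0_{n_0}$. Therefore
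\begin{equation}\label{light}
A\in\cF^0_j[\cF^0_{n_0}],\quad\text{and}\quad A\in\cF^0_{n_0}\text{ if $A$ lies in a single }I(j',s').
\end{equation}

(1) Let $v$ be given by $(E_l)$. Choose $C$ so that $\{\min E_l\}_l$ is a spread of a subset of $W=W_j(C)$, and put $y=x-Wx$. By \eqref{light}, the nonempty sets $E_l\cap\supp y$ are $\cF^0_j[\cF^0_{n_0}]$-admissible. So $v(y)\le\theta_{p_j}\|y\|/(\theta_j\theta_{n_0})\le\|x\|/4$. Also $v(Wx)\le\sum_{s\in C}\|I(j,s)x\|$.

(2) We show by induction on the size of the support that
\[
\|x\|\le\|x\|_0+\theta_{p_j}\|x\|_{\ell^1}
\]
for $x$ supported in $I(j,s)$. An $n$-test given by an $\cF^0_n$-admissible sequence satisfies this bound by the inductive hypothesis. A $p_j$-test is at most $\theta_{p_j}\|x\|_{\ell^1}$. Finally, consider a $p_i$-test given by an $\cH_i$-admissible sequence, $i\ne j$. By \eqref{light}, the nonempty traces of its sets on $\supp x$ are $\cF^0_{n_0}$-admissible. As $\theta_{p_i}\le\theta_{n_0}$, it is dominated at $x$ by a test of the first kind. This proves the bound, and (2) follows from (c).
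\end{proof}

For a tree $R$ on $\N$, which we now take to contain the empty sequence, let
\[
M(R)=\bigcup\{I(j,s):j\in\N,\ s\in R\}\in[\N].
\]

\begin{proposition}\label{branch}
$X_{M(R)}$ contains an $\ell^1$-$\cS_{\omega^\xi}$-spreading model if and only if $R$ has an infinite branch.
\end{proposition}

\begin{proof}
Let $s_1,s_2,\dots$ be the nodes of an infinite branch, and fix $j$. The sets $A_i=\supp\mu_{j,s_i}$ are successive, and they are $(1/2,p_j)$-diffuse by Lemma \ref{gap}(2). If $F\in\cF^0_j$, then $\{s_i:i\in F\}$ is a $j$-chain, so $\bigcup_{i\in F}A_i\in\cF_{p_j}$. Since $\sup_j\iota(\cF^0_j)=\alpha$, condition $(\ddagger)_{M(R)}$ holds, and Theorem \ref{main}(1) applies.

Now suppose that $R$ has no infinite branch. Let $(x_i)$ be a block sequence in the unit ball of $X_{M(R)}$. By Lemmas \ref{control}(1) and \ref{base}, it suffices to find a $(\cK^0\cup\cA_2)$-controlled subsequence. We may assume that none of the intervals $I(j,s)$ meets the supports of two terms. Say that a $j$-chain $C$ \emph{charges} $x$ if $\sum_{s\in C}\|I(j,s)x\|>1/4$.

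\smallskip
\noindent\emph{Claim.} For each $j$, every subsequence of $(x_i)$ has a further subsequence in which no two terms are charged by the same $j$-chain.

\smallskip
Suppose not. By Ramsey's theorem we may assume that for all $i<i'$, some $j$-chain $C(i,i')$ charges both $x_i$ and $x_{i'}$. Pick a node $s\in C(i,i')$ such that $I(j,s)$ meets $\supp x_i$. For a fixed $i$ there are finitely many possibilities. After a diagonal argument we may therefore assume that this node depends only on $i$, and we call it $s_i$. The $s_i$ are distinct nodes of $R$, and $R$ contains no infinite chain. By Ramsey's theorem again, we may assume that they are pairwise incomparable.

Fix $N>4/\theta_{p_j}$ and let $i'>N$. For $i\le N$, let $C_i$ be the set of $s\in C(i,i')$ such that $I(j,s)$ meets $\supp x_{i'}$. Each $s\in C_i$ is comparable with $s_i$ and satisfies $I(j,s_i)<I(j,s)$, so it extends $s_i$. Hence $C_1,\dots,C_N$ are pairwise disjoint. The minima of the intervals $I(j,s)$, $s\in C_1\cup\dots\cup C_N$, form a member of $\cU_{j,N}\cap[L]^{<\infty}$, and they exceed $\max\supp x_{i'-1}$. By \eqref{U}, these intervals are $\cF^0_{p_j}$-admissible if $i'$ is large. Then
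\[
1\ge\|x_{i'}\|\ge\theta_{p_j}\sum_{i=1}^N\sum_{s\in C_i}\|I(j,s)x_{i'}\|\ge\theta_{p_j}N/4>1.
\]
This contradiction proves the claim.

For each term $x_i$, only finitely many $j$ satisfy $\theta_{p_j}\|x_i\|_{\ell^1}>\kappa$. Applying the claim repeatedly, choose a subsequence $(y_k)$ with the following property: if $\theta_{p_j}\|y_k\|_{\ell^1}>\kappa$, then no $j$-chain charges two of $y_{k+1},y_{k+2},\dots$.

Let $v$ be a test and let $J=\{k:v(y_k)>\kappa\}$. Suppose first that $v$ is an $n$-test given by an $\cF^0_n$-admissible sequence. Sets that are $(\ep_0,n)$-diffuse in $X$ belong to $\cD^0_n$. So Lemma \ref{extract} gives $\{\max\supp y_k:k\in J\}\in\cK^0$. Otherwise $v$ is a $p_j$-test given by an $\cH_j$-admissible sequence. Since $\kappa>1/2$, Lemma \ref{gap}(1) provides one $j$-chain that charges every $y_k$, $k\in J$. If $k=\min J$, then $\theta_{p_j}\|y_k\|_{\ell^1}>\kappa$, and hence $|J|\le2$. Thus $(y_k)$ is $(\cK^0\cup\cA_2)$-controlled.
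\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
Part (1) follows from Proposition \ref{branch}, applied to any tree with an infinite branch.

For (2), let $R$ consist of the empty sequence and all $(j,k_1,\dots,k_r)$ with $r\ge0$ and $\{k_1<\dots<k_r\}\in\cF^0_j$. As each $\cF^0_j$ is compact, $R$ has no infinite branch. So $X_{M(R)}$ contains no $\ell^1$-$\cS_{\omega^\xi}$-spreading model. On the other hand, let $(j,k_1,\dots,k_r)\in R$. By (a), the nodes $s_i=(j,k_1,\dots,k_i)$, $1\le i\le r$, form a $j$-chain. By Lemma \ref{gap}(2),
\[
\Big\|\sum_{i=1}^rb_i\frac{\mu_{j,s_i}}{\|\mu_{j,s_i}\|}\Big\|\ge\theta_{p_j}\sum_{i=1}^r\frac{|b_i|}{\|\mu_{j,s_i}\|}\ge\frac12\sum_{i=1}^r|b_i|.
\]
For a fixed $j$, these normalized block sequences form a tree of order $\alpha_j$. So $I_b(X_{M(R)},2)\ge\alpha$, and $I_b(X_{M(R)})>\alpha$ by \eqref{JO}.

For (3), consider the triples $(M,(x_i),k)\in[\N]\times X^\N\times\N$ such that $(x_i)$ is a normalized sequence in $X_M$ satisfying \eqref{lower} for $\cS_{\omega^\xi}$ with $c=1/k$. They form a closed set, whose projection is the set in (3). So that set is analytic. The map $R\mapsto M(R)$ is continuous, and Proposition \ref{branch} shows that the set is complete analytic.
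\end{proof}

\noindent\emph{Remark.} The map $M\mapsto(\cF_n^M)_{n=1}^\infty$ is continuous when families are viewed as points of $2^{[\N]^{<\infty}}$, and it preserves the indices. So for fixed weights and indices with $\xi>0$ there are just two possibilities. If $(\dagger)$ holds, every choice of regular families gives a space with an $\ell^1$-$\cS_{\omega^\xi}$-spreading model. If $(\dagger)$ fails, no Borel condition on the families characterizes the choices that do. Condition $(\ddagger)_M$ quantifies over infinite sequences of sets and is not excluded by this argument. However, we make no claim that it is necessary for arbitrary regular families.

\end{document}
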